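# Nonlinear prediction of two-sided moving averages: Kolmogorov–Szegő theory without variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conditional law of the future of a two-sided moving average, or of a sum of such averages, given its entire past. Our main theorem says that ℓ² geometry decides which linear forms in the noise the past determines, even when the noise has only a logarithmic moment and linear prediction breaks down. The criteria of Szegő–Kolmogorov, Beurling and Wiener therefore hold for nonlinear prediction of every stable moving average. We also settle Rosenblatt's linearity problem: a non-Gaussian, linearly nondeterministic moving average with finite variance has a linear best predictor if and only if it is minimum phase. For infinitely divisible noise of infinite variance there is exactly one further family. Finally, we determine in total variation the predictive law of a stable aggregate during an extreme episode.

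## 1. Introduction

### Setting

Let $\varepsilon_i$, $i=(j,k)\in\{1,\dots,J\}\times\mathbb Z$, be independent nondegenerate real random variables whose laws depend only on $j$. Call a real array $a$ *admissible* if
$$\sum_i E\min(1,a_i^2\varepsilon_i^2)<\infty .$$
This is exactly the condition for $\sum a_i\varepsilon_i$ to converge almost surely after centering. It implies $a\in\ell^2$, and for $\alpha$-stable noise it means $a\in\ell^\alpha$. With $\tau(x)=\max(-1,\min(x,1))$, put
$$a\cdot\varepsilon=\lim_{n\to\infty}\sum_{j,\ |k|\le n}\big(a_i\varepsilon_i-E\tau(a_i\varepsilon_i)\big).$$
This is linear in $a$ up to additive constants.

Let $(Sa)_{j,k}=a_{j,k-1}$, fix an admissible $d\ne0$, and set
$$X_t=S^td\cdot\varepsilon=\sum_{j,k}d_{j,k}\,\varepsilon_{j,t+k}\quad\text{(up to centering)}.$$
For stable noise these are the *stable aggregates* of Fries [8]. For $t\in\mathbb Z\cup\{+\infty\}$ define
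$$\mathcal F_t=\sigma(X_s:s\le t),\qquad M_t=\text{the closed span in }\ell^2\text{ of }\{S^sd:s\le t\}.$$
All σ-fields are completed. Integrals over the unit circle use normalized Lebesgue measure. Put
$$\varphi_j(z)=\sum_kd_{j,k}z^k,\qquad \Delta=\exp\Big(\tfrac12\int\log\sum_j|\varphi_j|^2\Big)\ge0 .$$

When $J=1$ we identify a sequence with its Fourier series. If also $\Delta>0$, we write $\varphi(z)=u(z)\,o(1/z)$, where $o\in H^2$ is outer, $o(0)=\Delta$ and $|u|=1$. We call $u$ the *phase*. By Beurling's theorem, $(z^su)_{s\le t}$ is an orthonormal basis of $M_t$. The filter is *minimum phase*, up to a time shift, if $u=\pm z^n$.

We use two conditions on the noise.

* **(L)** $E\log(1+|\varepsilon_i|)<\infty$.
* **(F)** Each $\varepsilon_i$ has a density $f$ with finite Fisher information, that is, $\sqrt f\in W^{1,2}(\mathbb R)$.

All stable and Student laws satisfy both.

### Previous results

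*Determinism and invertibility.* With finite variance, $X$ is linearly deterministic if and only if $\Delta=0$ (Szegő and Kolmogorov; see [2]). Kanter [15] and Shepp, Slepian and Wyner [22] bounded the nonlinear prediction error from below, in the spirit of Shannon's entropy formula for filters [20].

For stable processes, the theory of [4, 5] works in the linear span of the process, which for moving averages is a subspace of $\ell^\alpha$. The classical criteria break down there. For $1<\alpha<2$, Lev and Olevskii [16] showed that the zero set of $\varphi$ does not even decide whether the translates of $d\in\ell^1$ span $\ell^\alpha$. I know of no earlier necessary and sufficient condition on the filter for a general infinite-variance moving average to be determined by its past, or to determine its noise.

*Linearity.* Rosenblatt [17, 18] proved that non-Gaussian schemes that are not minimum phase have nonlinear best predictors, for finite-order models and under auxiliary assumptions that include higher moments. Chen, Choi and Escanciano [6] gave a version for vector ARMA models under regularity conditions. With infinite variance there are exceptions: the anticipative AR(1) with stable or semistable noise [3, 13], and mixed autoregressions with one anticipative root [10].

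*Extremes.* For stable aggregates, Fries [8] found the limit law of the normalized path, given that a finite window is large and that its shape lies in a fixed set. He assumes that the process is "anticipative enough". Related results are in [1, 9]. He asked how the future varies around the predicted pattern, and what can be said away from extremes [8, §6.2].

### Results

**Theorem 1 (what the past determines).** *Let $b$ be admissible and $t\in\mathbb Z\cup\{+\infty\}$. Under (L),*
$$b\in M_t\ \Longrightarrow\ b\cdot\varepsilon\text{ is }\mathcal F_t\text{-measurable}.$$
*Under (F), the converse holds.*

The proof applies unchanged to vector-valued $X$. The $\ell^2$ theorems of Wiener and Beurling now give the following.

**Corollary.** *Let $J=1$ and assume (L).*

1. *If $\varphi\neq0$ a.e., then $X$ determines $\varepsilon$.*
2. *If $X_t=\sum_{k\ge0}c_k\varepsilon_{t-k}$ and $\sum c_kz^k$ is outer, then $\mathcal F_0=\sigma(\varepsilon_k:k\le0)$.*
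3. *Admissible filters with the same phase generate the same filtration.*

*Under (F), the conditions in 1 and 2 are also necessary.*

The recovery cannot in general be linear. For Cauchy noise and $X_t=\varepsilon_t-\varepsilon_{t-1}$, every limit of linear combinations of the $X_t$ has coefficients summing to zero, so $\varepsilon_0$ is not such a limit.

Stationarity is also essential. Take symmetric $\alpha$-stable noise and $1/2<\gamma<1/\alpha$. Let $Y_n$ be $\varepsilon_0$ plus $2^{-\gamma n}$ times a sum of $2^n$ new noise variables. The coefficients of $Y_n$ converge in $\ell^2$ to those of $\varepsilon_0$. But $Y_n=\varepsilon_0+2^{n(1/\alpha-\gamma)}Z_n$ with $Z_n$ i.i.d. stable, and Lemma B below shows that $(Y_n)$ does not determine $\varepsilon_0$.

**Theorem 2 (the Kolmogorov–Szegő alternative).**

*(a) If $\Delta=0$ and (L) holds, then $\mathcal F_t=\mathcal F_\infty$ for every $t$.*

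*(b) If $\Delta>0$ and (F) holds, then $\bigcap_t\mathcal F_t$ is trivial. For every $n$, the conditional law of $(X_1,\dots,X_n)$ given $\mathcal F_0$ almost surely has a density.*

*(c) Let $J=1$ and $\Delta>0$. Assume (L) and that $\varepsilon_0$ has finite differential entropy $h(\varepsilon_0)$. Then $X_1$ has a conditional density given $\mathcal F_0$, and*
$$h(X_1\mid\mathcal F_0)=h(\varepsilon_0)+\int\log|\varphi| .$$

In particular, for every $\alpha\in(0,2)$, a stable aggregate is deterministic if $\Delta=0$ and purely nondeterministic otherwise.

Say that the best predictor is *linear* if $E[X_1\mid\mathcal F_0]=b\cdot\varepsilon+\text{const}$ for some admissible $b\in M_0$. With finite variance this is the usual notion. In general it includes, by symmetrization, every limit in probability of finite affine combinations of past values.

**Theorem 3 (when prediction is linear).** *Let $J=1$, $\Delta>0$ and $E|X_0|<\infty$. Let the noise be centered and non-Gaussian.*

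*(a) If the noise has finite variance, the best predictor is linear if and only if $u=\pm z^n$ for some $n\in\mathbb Z$.*

*(b) Suppose the noise is infinitely divisible, with characteristic function $e^\psi$. The best predictor is linear if and only if either $u=\pm z^n$, or*
$$u=\pm z^n\frac{z^q-\rho}{1-\rho z^q}\qquad\text{and}\qquad\psi(\rho s)=\kappa\,\psi(s)\ \text{ for all real }s,\tag{1}$$
*for some integers $n$ and $q\ge1$ and some reals $\kappa$ and $0<|\rho|<1$.*

Part (a) needs no higher moments, no density and no ARMA structure. Part (b) says that every exception has the phase of an anticipative autoregression $T_t=\rho T_{t+q}+\varepsilon_t$ with semistable noise. For stable noise with $1<\alpha<2$, the condition on $\psi$ means that $\rho>0$ or the noise is symmetric.

For the last result, let $\varepsilon_{j,k}$ be $\alpha$-stable, $0<\alpha<2$, with unit scale and skewness $\beta_j$. Put
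$$w_i=\tfrac12|d_i|^\alpha(1+\beta_j\operatorname{sign}d_i),\qquad w=\sum_iw_i,$$
and assume $w>0$. For $i=(j,k)$ with $w_i>0$, define a *pattern* and a *residual process* by
$$\theta^i_t=d_{j,k-t}/d_{j,k},\qquad R^i_t=X_t-\theta^i_tX_0 .$$
Group these indices into classes, putting $i$ and $i'$ together when $\theta^i_t=\theta^{i'}_t$ for all $t\le0$. For a class $C$ let $w_C=\sum_{i\in C}w_i$. Let $\Gamma_i(r,\cdot)$ be the conditional law of $R^i_{>0}$ given $R^i_{\le0}=r$. Define a random law on $\mathbb R^{\mathbb N}$, depending only on the past, by
$$Q_C(B)=\sum_{i\in C}\frac{w_i}{w_C}\,\Gamma_i\big(R^i_{\le0},\ B-X_0\theta^i_{>0}\big).$$

**Theorem 4 (the predictive law during an extreme).** *There are $\mathcal F_0$-measurable random classes $\hat C_x$ such that, as $x\to\infty$,*
$$E\Big[d_{TV}\big(\mathrm{Law}(X_{>0}\mid\mathcal F_0),\,Q_{\hat C_x}\big)\ \Big|\ X_0>x\Big]\to0,$$
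*and $P(\hat C_x=C\mid X_0>x)\to w_C/w$ for each class $C$.*

Here the conditioning is on the exact, entire past. The future is not normalized, and no anticipativeness is assumed. The fluctuations around the pattern stay of order one, and their conditional law is $\Gamma_i$. This answers the question in [8] about variability around the predicted paths.

For $J=1$, two indices $k$ and $k+q$ with $q\ge1$ share a class exactly when $d_{n+q}=\rho d_n$ for all $n\ge k$ and some $\rho\neq0$. Outside this geometric case, a single future pattern is identified.

## 2. Two lemmas

Let $q_1,q_2,\dots$ be refining finite-valued quantizers of a Euclidean space that generate its Borel sets. With $H$ denoting Shannon entropy, the conditional mutual information is
$$I(Y;K\mid\mathcal A)=\sup_m\big[H(q_mY\mid\mathcal A)-H(q_mY\mid\mathcal A,K)\big].$$
It equals the expected relative entropy of $\mathrm{Law}(Y\mid\mathcal A,K)$ with respect to $\mathrm{Law}(Y\mid\mathcal A)$. It vanishes exactly when $Y$ and $K$ are conditionally independent given $\mathcal A$.

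For a stationary countably valued process $K$ with $H(K_0)<\infty$, let $\bar H(K)=H(K_1\mid K_{\le0})$ be its entropy rate. Conditioning on $K$ always means conditioning on the whole two-sided sequence. We use Pinsker's formula (see [11, Ch. 14]): for two such processes that are jointly stationary,
$$\bar H(Y,K)=\bar H(K)+H(Y_1\mid Y_{\le0},K).$$

**Lemma A.** *Let $(Y_t,K_t)$ be stationary, with $Y_t$ Euclidean-valued, $K_t$ countably valued and $H(K_0)<\infty$. Then*
$$I(Y_1,\dots,Y_n;K\mid Y_{\le0})\le n\bar H(K).$$

*Proof.* Suppose first that $Y$ is finite-valued. Pinsker's formula and $\bar H(Y)\le\bar H(Y,K)$ give the case $n=1$. The chain rule and stationarity give all $n$.

In general, put $\xi=(q_mY_1,\dots,q_mY_n)$ and $Y^l_t=q_lY_t$. For $l\ge m$ the variable $\xi$ is a function of $Y^l_1,\dots,Y^l_n$, so
$$H(\xi\mid Y^l_{\le0})-H(\xi\mid Y^l_{\le0},K)\le n\bar H(K).$$
Let $l\to\infty$, using martingale convergence in both terms. Then let $m\to\infty$. ∎

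The next lemma is classical (Kakutani; Shepp [21]).

**Lemma B.** *Under (F), $d_{TV}(\mathrm{Law}(\varepsilon+v),\mathrm{Law}(\varepsilon))\le C\|v\|_2$ for all $v\in\ell^2$.*

*Proof.* We have $\|\sqrt{f(\cdot-s)}-\sqrt f\|_2\le|s|\,\|(\sqrt f)'\|_2$. Squared Hellinger distance is subadditive over products, and Hellinger distance controls total variation. This gives the bound uniformly on cylinder sets, and hence on all Borel sets. ∎

The set on which the series $a\cdot\varepsilon$ converges is invariant under translations by $v\in\ell^2$. On that set,
$$a\cdot(\varepsilon+v)=a\cdot\varepsilon+\langle a,v\rangle.\tag{2}$$

## 3. Proof of Theorem 1

An observer who is told the integer parts of all large shocks faces a finite-variance problem. This side information has arbitrarily small entropy per unit time, and we show that it can be dispensed with.

**Step 1: truncation.** For $r\ge1$ put
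$$K_i=\lfloor\varepsilon_i\rfloor\mathbf 1\{|\lfloor\varepsilon_i\rfloor|>r\},\qquad\eta_i=\varepsilon_i-K_i .$$
Regard $K$ as a $\mathbb Z^J$-valued i.i.d. process and let $\delta_r=H(K_0)$. By (L), $\lfloor\varepsilon_i\rfloor$ has finite entropy: compare its law with the probability weights proportional to $(1+|n|)^{-2}$. Hence $\delta_r\to0$ as $r\to\infty$.

The $\eta_i$ are independent and uniformly bounded. So
$$W(a)=\sum_i a_i(\eta_i-E\eta_i)$$
defines a continuous linear map $\ell^2\to L^2(P)$. Subtracting partial sums shows that, for admissible $a$,
$$a\cdot\varepsilon-W(a)\ \text{ is }\sigma(K)\text{-measurable}.\tag{3}$$

**Step 2: the case $t=\infty$.** Let $b\in M_\infty$ be admissible. Given $X$, draw $\varepsilon$ and $\varepsilon'$ independently from the conditional law of the noise. Since $\mathcal F_\infty$ is shift invariant, the pair $(\varepsilon,\varepsilon')$ is stationary. Both copies produce the same process $X$. Primes denote objects built from $\varepsilon'$. Put
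$$V_t=S^tb\cdot\varepsilon-S^tb\cdot\varepsilon'.$$

The arrays $a\in\ell^2$ for which $W(a)-W'(a)$ is $\sigma(K,K')$-measurable form a closed subspace. By (3) and $X=X'$, this subspace contains every $S^td$, and therefore every $S^tb$. By (3) again, $V$ is $\sigma(K,K')$-measurable.

Fix $m$ and let $V^m_t=q_mV_t$. Lemma A gives
$$\bar H(V^m)=I\big(V^m_1;(K,K')\mid V^m_{\le0}\big)\le2\delta_r .$$
The left side does not depend on $r$, so $\bar H(V^m)=0$.

Apply Lemma A again, with the $\mathbb R^J$-valued process $\varepsilon$ as $Y$ and with $V^m$ as $K$. The block $(\varepsilon_1,\dots,\varepsilon_n)$ is conditionally independent of $V^m$ given $\varepsilon_{\le0}$. It is also independent of $\varepsilon_{\le0}$, so it is independent of $V^m$. By stationarity this holds for every finite block. Letting $m\to\infty$, we find that $\varepsilon$ is independent of $V$.

Now $b\cdot\varepsilon'=b\cdot\varepsilon-V_0$ has the same law as $b\cdot\varepsilon$. By independence, the characteristic function of $V_0$ equals $1$ near the origin, so $V_0=0$. Thus two conditionally independent copies of $b\cdot\varepsilon$ given $X$ coincide. This means that $b\cdot\varepsilon$ is $\mathcal F_\infty$-measurable.

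**Step 3: finite $t$.** We may take $t=0$. Let $b\in M_0$ be admissible and put $Z=b\cdot\varepsilon$. By (3), each $W(S^sd)$ with $s\le0$ is measurable with respect to $\mathcal F_0\vee\sigma(K)$. By continuity so is $W(b)$, and by (3) so is $Z$. Lemma A yields
$$I(X_1,\dots,X_n;Z\mid\mathcal F_0)\le I(X_1,\dots,X_n;K\mid\mathcal F_0)\le n\delta_r .$$
Letting $r\to\infty$ shows that the left side is zero. Hence, for bounded measurable $g$ and all $n\ge1$,
$$E[g(Z)\mid\mathcal F_0]=E[g(Z)\mid\mathcal F_n].$$
By Step 2 the right side tends to $g(Z)$. So $Z$ is $\mathcal F_0$-measurable.

**Step 4: the converse.** Assume (F). Suppose that $b\notin M_t$ but that the event $A=\{b\cdot\varepsilon=G(X_{\le t})\}$ has probability one for some Borel function $G$. Choose $v\perp M_t$ with $\langle b,v\rangle\ne0$ and $C\|v\|_2<1$. By (2), if $\varepsilon\in A$ then $\varepsilon+v\notin A$. The laws of $\varepsilon$ and $\varepsilon+v$ are therefore mutually singular, contradicting Lemma B. ∎

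## 4. Proof of Theorem 2

The map $S^td\mapsto z^t$ extends to an isometry of $M_\infty$ into the $L^2$ space on the circle with weight $\sum_j|\varphi_j|^2$. The Szegő–Kolmogorov theorem [2] then gives two facts. First, $\operatorname{dist}(S^{t+1}d,M_t)=\Delta$. Second, $\bigcap_tM_t=\{0\}$ if $\Delta>0$.

**(a)** Here $S^{t+1}d\in M_t$. By Theorem 1, $\mathcal F_{t+1}=\mathcal F_t$ for every $t$.

**(b)** The vectors $Sd,\dots,S^nd$ are linearly independent modulo $M_0$. So there is a linear map $y\mapsto v(y)$ from $\mathbb R^n$ to $M_0^\perp$ with $\langle S^td,v(y)\rangle=y_t$ for $1\le t\le n$. By (2) and Lemma B, the law of
$$\big(X_{\le0},\ (X_1,\dots,X_n)+y\big)$$
is continuous in $y$ in total variation. Averaging over a nondegenerate Gaussian $y$ gives a law that is absolutely continuous with respect to $\mathrm{Law}(X_{\le0})\otimes\mathrm{Leb}$. Let the variance tend to zero. Absolute continuity is preserved under total variation limits, so the conditional density exists.

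Now let $A\in\bigcap_t\mathcal F_t$. Choose versions $A_n$ of $A$ that are Borel functions of $X_{\le-n}$, and replace $A$ by $\limsup A_n$. By (2), $A$ is then invariant under translations by $\bigcup_nM_{-n}^\perp$, which is dense in $\ell^2$.

Let $F$ be a finite set of indices and $g$ a bounded continuous function on $\mathbb R^F$. For $v$ in this dense set,
$$E[\mathbf 1_A(\varepsilon)\,g(\varepsilon_F+v_F)]=E[\mathbf 1_A(\varepsilon+v)\,g(\varepsilon_F+v_F)].$$
The left side is continuous in $v\in\ell^2$ by dominated convergence, and the right side by Lemma B. So the identity holds for all $v$, in particular for $v$ supported in $F$.

Put $p(y)=P((y,\varepsilon_{F^c})\in A)$. Since $g$ is arbitrary, $p(\varepsilon_F+v)=p(\varepsilon_F)$ a.s. for each $v\in\mathbb R^F$. By Fubini's theorem, $p$ is constant Lebesgue-a.e. Thus $A$ is independent of $\varepsilon_F$ for every finite $F$, and $P(A)\in\{0,1\}$.

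**(c)** *Finite variance.* Center the noise. For a stationary finite-variance process $\xi$, let
$$\bar h(\xi)=\inf_n\frac1n h(\xi_1,\dots,\xi_n)=\lim_n\frac1n h(\xi_1,\dots,\xi_n).$$
When finite, this equals $h(\xi_1\mid\xi_{\le0})$. Differential entropy is upper semicontinuous under $L^2$ convergence, because relative entropy with respect to a Gaussian is lower semicontinuous. As an infimum, $\bar h$ is upper semicontinuous too.

Write $(p\xi)_t=\sum_kp_k\xi_{t+k}$. If $p$ is a real Laurent polynomial with no zeros on the circle, then
$$\bar h(p\xi)\ge\bar h(\xi)+\int\log|p|.\tag{4}$$
To see this, apply to $(\xi_1,\dots,\xi_n)$ the $n\times n$ circulant matrix with symbol $p$. This adds $\sum_{k=1}^n\log|p(e^{2\pi ik/n})|$ to the entropy. The resulting vector agrees with a block of $p\xi$ except in boundedly many end coordinates, whose variances are bounded. Subadditivity of entropy gives (4).

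Let $\omega$ be unimodular with real Fourier coefficients. There are real Laurent polynomials $p_n\to\omega$ in $L^2$ with $|p_n|\to1$ uniformly. Indeed, approximate a bounded odd argument of $\omega$ by continuous odd periodic functions, exponentiate, and take Fejér means. For centered uncorrelated $\xi$, (4) and semicontinuity now give $\bar h(\omega\xi)\ge\bar h(\xi)$.

Apply this to $U=u\varepsilon$, which is uncorrelated, and then to $\varepsilon=\bar uU$. We get $\bar h(U)=h(\varepsilon_0)$. Finally, $\mathcal F_0=\sigma(U_{\le0})$ and $X_1-\Delta U_1$ is $\mathcal F_0$-measurable. Hence $h(X_1\mid\mathcal F_0)=h(\varepsilon_0)+\log\Delta$.

*General noise.* We use the identity
$$h(Y\mid\mathcal A)=h(Y\mid\mathcal A,K)+I(Y;K\mid\mathcal A).\tag{5}$$
When the last term is finite, one of the two conditional densities exists with finite entropy if and only if the other does.

Take $K$ and $\eta$ from Step 1. Given $K_0$, the variables $\eta_0$ and $\varepsilon_0$ are translates of each other. So (5) gives $|h(\eta_0)-h(\varepsilon_0)|\le\delta_r$.

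Let $Y_t=W(S^td)$. By (3), $\sigma(X_{\le0},K)=\sigma(Y_{\le0},K)$, and given this σ-field $X_1$ is a translate of $Y_1$. By (5) and Lemma A,
$$|h(X_1\mid X_{\le0})-h(Y_1\mid Y_{\le0})|\le\delta_r .$$
The finite-variance case gives $h(Y_1\mid Y_{\le0})=h(\eta_0)+\log\Delta$. Let $r\to\infty$. ∎

## 5. Proof of Theorem 3

In this section integrable linear forms are centered at their means. We turn linear regression into a functional equation, as in Kagan, Linnik and Rao [14], and solve it using shift invariance. The facts on inner and outer functions are in [7].

Put $N=M_0^\perp=zuH^2$. Let $P$ be the orthogonal projection onto $M_0$, and let $\ell_k=Pz^k$. Then $v_k=\langle v,\ell_k\rangle$ for $v\in M_0$, and
$$\ell_l=c\,\ell_k\iff z^l-cz^k\in N.\tag{6}$$

### Sufficiency

If $u=\pm z^n$, Theorem 1 gives $\mathcal F_0=\sigma(\varepsilon_{\le n})$. The predictor is then $X_1\mp\Delta\varepsilon_{n+1}$, which is linear.

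Now suppose (1) holds. After a time shift and a sign change, $u$ is the phase of $1/(1-\rho z^q)$. Let $T_t=\sum_{n\ge0}\rho^n\varepsilon_{t+nq}$. By Theorem 1, $\mathcal F_0=\sigma(T_{\le0})$. Also $X_1=cT_1+b\cdot\varepsilon$ for some constant $c$ and admissible $b\in M_0$, and $b\cdot\varepsilon$ is $\mathcal F_0$-measurable.

The process $T$ consists of $q$ independent interlaced Markov chains. Hence $E[T_1\mid\mathcal F_0]=E[T_1\mid T_{1-q}]$. The characteristic exponent $\Psi(s)=\sum_n\psi(\rho^ns)$ of $T_t$ satisfies $\Psi(\rho s)=\kappa\Psi(s)$. Since $T_{1-q}=\varepsilon_{1-q}+\rho T_1$ with independent summands,
$$E[T_1e^{isT_{1-q}}]=-i\Psi'(\rho s)e^{\Psi(s)}=\frac\kappa\rho\,E[T_{1-q}e^{isT_{1-q}}].$$
So $E[T_1\mid\mathcal F_0]=(\kappa/\rho)T_{1-q}$, and the predictor is linear.

### Necessity in (a)

Let $\psi(s)=\log Ee^{is\varepsilon_0}$. It is $C^2$ on some interval $[-\delta,\delta]$, with $\psi(0)=\psi'(0)=0$.

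A linear best predictor must be the orthogonal projection, so $E[(zu)\cdot\varepsilon\mid\mathcal F_0]=0$. By stationarity and the tower property, $E[a\cdot\varepsilon\mid\mathcal F_0]=0$ for every $a\in N$.

Let $v\in M_0$ with $\|v\|_2<\delta$. Then $v\cdot\varepsilon$ is $\mathcal F_0$-measurable, so $E[(a\cdot\varepsilon)e^{iv\cdot\varepsilon}]=0$. Since $Ee^{iv\cdot\varepsilon}=\exp\sum_k\psi(v_k)$, this says
$$\sum_ka_k\psi'(v_k)=0 .$$
Differentiate in a direction $v'\in M_0$. This is justified because $\psi''$ is bounded and $\sum|a_kv'_k|<\infty$. We get
$$\sum_ka_k\,\psi''(v_k)\,v'_k=0\qquad(a\in N,\ v'\in M_0).$$
Thus the real and imaginary parts of the diagonal operator $\operatorname{diag}(\psi''(v_k))$ preserve $M_0$. They are self-adjoint, so they commute with $P$. In coordinates,
$$\langle\ell_k,\ell_l\rangle\,\big(\psi''(v_k)-\psi''(v_l)\big)=0\qquad\text{for all }k,l.\tag{7}$$

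Suppose $\langle\ell_k,\ell_l\rangle\ne0$ for some $k<l$. There are three cases.

* If $\ell_k$ and $\ell_l$ are linearly independent, then $(v_k,v_l)$ ranges over a neighborhood of $0\in\mathbb R^2$. By (7), $\psi''$ is constant near $0$.
* If $\ell_l=c\ell_k$ with $|c|\ne1$, then $\psi''(cs)=\psi''(s)$ near $0$. Iterating towards the origin and using continuity, $\psi''$ is again constant near $0$.
* If $\ell_l=\pm\ell_k$, then $z^k(z^{l-k}\mp1)\in N$. The polynomial $z^{l-k}\mp1$ is outer, and $N$ is closed and invariant under multiplication by $z$. So $z^k\in N$, contradicting $\ell_k\ne0$.

If $\psi''$ is constant near $0$, the noise has Gaussian moments of all orders and is Gaussian. This is excluded. So $P$ is diagonal.

The projection onto $M_1=zM_0$ is then diagonal too. The difference of the two projections is the projection onto the single vector $zu$. Hence $u=\pm z^n$. ∎

### Necessity in (b)

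Let $\gamma\ge0$ be the Gaussian variance of the noise and $\nu\ne0$ its Lévy measure. Then
$$\psi'(s)=-\gamma s+ig(s),\qquad g(s)=\int y(e^{isy}-1)\,\nu(dy).$$
The function $g$ is continuous, $g(0)=0$ and $g\not\equiv0$. By dominated convergence, $g(s)/s\to0$ as $|s|\to\infty$.

If the predictor is linear, the prediction error is $U=a\cdot\varepsilon$ for an admissible $a\in M_1\setminus M_0$. It is integrable, and $E[U\mid\mathcal F_0]=0$. Let $D$ be the algebraic span of $\{z^t\varphi:t\le0\}$, which is dense in $M_0$.

**Step 1: separating directions.** *For every $v\in D$ and every $k$ with $\ell_k\ne0$,*
$$\gamma\langle a,v\rangle=0\qquad\text{and}\qquad\sum_{l:\ \ell_l\in\mathbb R\ell_k}a_l\,g(v_l)=0.\tag{8}$$

Let $Y=(X_{-n},\dots,X_0)$ and $c_l=(\langle z^t\varphi,\ell_l\rangle)_{-n\le t\le0}$. The vector $(U,Y)$ is integrable and infinitely divisible. Its Lévy measure is the sum over $l$ of the images of $\nu$ under $y\mapsto y(a_l,c_l)$. This measure integrates $\min(|x|^2,|x|)$, so
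$$\sum_l\int|a_ly|\min(1,|yc_l|)\,\nu(dy)<\infty.\tag{9}$$
Let $\mu_\pm$ be the sum over $l$ of the images of $(a_ly)^\pm\nu(dy)$ under $y\mapsto yc_l$, restricted to $\mathbb R^{n+1}\setminus\{0\}$. By (9), both measures integrate $\min(1,|x|)$.

Differentiate the joint characteristic function in the variable of $U$. The identity $E[Ue^{i\langle\xi,Y\rangle}]=0$ becomes
$$i\gamma\Big\langle\xi,\sum_la_lc_l\Big\rangle+\int(e^{i\langle\xi,x\rangle}-1)\,\mu_+(dx)=\int(e^{i\langle\xi,x\rangle}-1)\,\mu_-(dx)$$
for all $\xi\in\mathbb R^{n+1}$. By uniqueness of the Lévy–Khintchine representation, $\mu_+=\mu_-$ and $\gamma\sum_l a_lc_l=0$. This gives the first claim.

Fix $v=\sum\xi_tz^t\varphi\in D$. For large $n$ we have $v_l=\langle\xi,c_l\rangle$ and $c_k\ne0$. Restricting $\mu_+=\mu_-$ to the line $\mathbb Rc_k$ gives
$$\sum_{l:\ c_l\in\mathbb Rc_k}a_lg(v_l)=0 .$$
As $n\to\infty$, the index set decreases to $\{l:\ell_l\in\mathbb R\ell_k\}$. By (9), $\sum_l|a_lg(v_l)|<\infty$. So (8) follows.

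**Step 2: polynomials in $N$.** Suppose $a_k\ne0$. By (8), either $\ell_k=0$, or $\ell_l=c\ell_k$ for some $l\ne k$ and $c\neq0$. By (6), $N$ contains either $z^k$ or a binomial $z^l-cz^k$.

In particular, some nonzero Laurent polynomial equals $zuh$ with $h\in H^2$. The polynomial and $h$ have the same modulus on the circle, hence the same outer factor. Cancel this factor and all common zeros. After a time shift of the noise, we obtain
$$zu=B/\Theta .$$
Here $B$ is a finite Blaschke product and $\Theta$ is inner. They have real coefficients and no common zeros, and neither vanishes at $0$. Write $B=\pi/\pi^*$, where $\pi$ is monic of degree $q\ge0$ with all roots in $0<|z|<1$, and $\pi^*(z)=z^q\pi(1/z)$.

A Laurent polynomial $p$ lies in $N$ if and only if $p\Theta/B\in H^2$. This holds if and only if $p$ is an ordinary polynomial divisible by $\pi$. By the first paragraph of this step, $a_k=0$ for $k<0$.

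Since $a\in M_1$, we have $a\perp zN$. So $a\Theta\in H^2\ominus zBH^2$, which means
$$a\,\Theta=p/\pi^*\quad\text{for a polynomial }p\text{ of degree at most }q.\tag{10}$$
If $q=0$, then $a\Theta$ is a nonzero constant. Hence $\Theta$ is constant and $u$ is a monomial.

**Step 3: the case $q\ge1$.** Now $N$ contains no monomial, so all $\ell_k$ are nonzero. By Step 2, $\pi$ divides some $z^m-\rho$. Take $m\ge1$ minimal. The location of the roots of $\pi$ gives $0<|\rho|<1$.

By (6), $\ell_{k+m}=\rho\ell_k$ for $k\ge0$. By minimality of $m$, the proportionality classes of these vectors are exactly the residue classes modulo $m$ in $\{0,1,\dots\}$. From $a\perp zN$ we get $a_{k+m}=\rho a_k$ for $k\ge1$.

Put $G(s)=\sum_{n\ge0}\rho^ng(\rho^ns)$. Then $G(s)=g(s)+\rho G(\rho s)$, so $G\not\equiv0$. Equation (8) now reads, for all real $s$,
$$a_kG(s)=0\quad(1\le k<m),\qquad a_0g(s)+a_mG(\rho s)=0 .$$
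Hence $a_1=\dots=a_{m-1}=0$. Since $a\neq0$, both $a_0$ and $a_m$ are nonzero.

Because $a\perp z^k\pi$ for $k\ge1$, the sequence $(a_k)_{k\ge1}$ satisfies a linear recurrence of order $q$. If $q<m$, this would force $a_m=0$. So $q=m$ and $\pi=z^q-\rho$.

Let $c=-a_0/a_q\neq0$. Then $G(\rho s)=cg(s)$, so $G=(1+\rho c)g$ and $1+\rho c\neq0$. It follows that
$$g(\rho s)=\lambda g(s),\qquad\lambda=\frac c{1+\rho c}.$$
Since $g(\rho^ns)\to0$ and $g\not\equiv0$, we have $|\lambda|<1$. Summing the series for $a$ gives
$$a(z)=a_q(1+\rho c)\,\frac{z^q-\lambda}{1-\rho z^q}.$$
By (10), $(z^q-\lambda)\Theta$ is a polynomial of degree at most $q$. It vanishes at the $q$ roots of $z^q-\lambda$, which lie in the open disc. So $\Theta$ is constant, and $u$ has the form in (1).

Finally, suppose $\gamma>0$. By (8), for all $v\in D$,
$$0=\langle a,v\rangle=v_0\,a_q\Big(\frac{\rho}{1-\rho^2}-c\Big).$$
This gives $c=\rho/(1-\rho^2)$, so $\lambda=\rho$. Then $g(s)/s$ is invariant under $s\mapsto s/\rho$ and tends to $0$ at infinity, so $g\equiv0$. This is a contradiction. Thus $\gamma=0$ and $\psi'=ig$. Integrating gives $\psi(\rho s)=\rho\lambda\,\psi(s)$. ∎

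## 6. Proof of Theorem 4

We use the single-big-jump principle in total variation form. Write $\approx$ when the total variation distance between two laws tends to $0$ as $x\to\infty$.

Let $E_x=\{X_0>x\}$ and, for $w_i>0$, let $E_{x,i}=\{d_i\varepsilon_i>x\}$. The standard asymptotics of stable laws [19, 23] give a constant $c_\alpha>0$ such that
$$P(E_x)\sim c_\alpha wx^{-\alpha},\qquad P(E_{x,i})\sim c_\alpha w_ix^{-\alpha}.$$
They also show that the density of $d_i\varepsilon_i$ is asymptotic to $\alpha c_\alpha w_iy^{-1-\alpha}$ as $y\to+\infty$.

**Step 1: one large shock.** By independence, $P(E_x\mid E_{x,i})\to1$, and $P(E_{x,i}\cap E_{x,i'})=O(x^{-2\alpha})$ for $i\ne i'$. So for each finite set $F$ of indices,
$$\limsup_{x\to\infty}\frac{E\big|\mathbf 1_{E_x}-\sum_{i\in F}\mathbf 1_{E_{x,i}}\big|}{P(E_x)}\le\sum_{i\notin F}\frac{w_i}w .$$
Letting $F$ increase gives
$$P(\,\cdot\mid E_x)\approx\sum_i\frac{w_i}wP(\,\cdot\mid E_{x,i}).$$

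**Step 2: the amplitude decouples.** The process $R^i$ and the variable $\zeta=X_0-d_i\varepsilon_i$ do not involve $\varepsilon_i$. Let $A$ have the Pareto density $\alpha y^{-1-\alpha}$ on $(1,\infty)$.

For each fixed value of $\zeta$, the density of $(d_i\varepsilon_i+\zeta)/x$ given $E_{x,i}$ converges a.e. to that of $A$. By Scheffé's lemma it converges in $L^1$. Integrating over the other noise variables gives
$$\mathrm{Law}\big((X_0,R^i)\mid E_{x,i}\big)\approx\mathrm{Law}(xA)\otimes\mathrm{Law}(R^i).$$
Together with Step 1, this yields
$$\mathrm{Law}(X\mid E_x)\approx\mathrm{Law}(\tilde X),\qquad\tilde X=xA\,\theta^\iota+\tilde R.\tag{11}$$
Here $P(\iota=i)=w_i/w$, the process $\tilde R$ has the law of $R^i$ given $\iota=i$, and $A$ is independent of $(\iota,\tilde R)$.

**Step 3: prediction of $\tilde X$.** Let $[\iota]$ be the class of $\iota$. Given $\iota=i$, the law of $\tilde X_{\le0}$ depends only on the class of $i$. So, given the past and $[\iota]=C$, the index $\iota$ has the weights $w_i/w_C$.

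Given the class, observing the past is equivalent to observing $\tilde X_0=xA$ and $\tilde R_{\le0}$. Hence the conditional law of $\tilde X_{>0}$ given $(\tilde X_{\le0},[\iota])$ is exactly $Q_{[\iota]}$, evaluated at the past of $\tilde X$.

For each $t$ we have $\tilde X_t/\tilde X_0\to\theta^\iota_t$ almost surely as $x\to\infty$. Any finite family of classes is separated by a finite window of the past patterns. Choose the class in the family whose pattern is nearest to $\tilde X/\tilde X_0$ on that window. The limiting error probability is at most the probability that $[\iota]$ lies outside the family. Letting the family grow slowly enough with $x$, we obtain functions $\hat C_x$ of the past with
$$P\big(\hat C_x(\tilde X_{\le0})\ne[\iota]\big)\to0 .$$
Therefore $\mathrm{Law}(\tilde X)\approx\mathrm{Law}(\tilde X_{\le0})\otimes Q_{\hat C_x}$.

**Step 4: return to $X$.** By (11), $P(\hat C_x=C\mid E_x)\to w_C/w$, and
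$$\mathrm{Law}(X\mid E_x)\approx\mathrm{Law}(X_{\le0}\mid E_x)\otimes Q_{\hat C_x}.$$
These two measures have the same marginal on the past. Their total variation distance is therefore the expected distance between their conditional kernels. Since $E_x\in\mathcal F_0$, the kernel of the left side is $\mathrm{Law}(X_{>0}\mid\mathcal F_0)$. ∎

## 7. Scope

Some regularity of the noise is needed in Theorem 2(b). With fair $\{0,1\}$ noise, $X_t=\sum_{k\ge0}2^{-k}\varepsilon_{t+k}$ is deterministic although $\Delta=1$ (see [18]). Theorem 3 leaves open noise that has infinite variance and is not infinitely divisible. Theorem 4 gives no rate of convergence.

## References

1. B. Basrak, J. Segers, Regularly varying multivariate time series, *Stochastic Process. Appl.* 119 (2009).
2. N. H. Bingham, Szegő's theorem and its probabilistic descendants, *Probab. Surveys* 9 (2012); arXiv:1108.0368.
3. S. Cambanis, I. Fakhre-Zakeri, On prediction of heavy-tailed autoregressive sequences: forward versus reversed time, *Theory Probab. Appl.* 39 (1995).
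4. S. Cambanis, C. D. Hardin, A. Weron, Innovations and Wold decompositions of stable sequences, *Probab. Theory Related Fields* 79 (1988).
5. S. Cambanis, A. R. Soltani, Prediction of stable processes: spectral and moving average representations, *Z. Wahrsch. Verw. Gebiete* 66 (1984).
6. B. Chen, J. Choi, J. C. Escanciano, Testing for fundamental vector moving average representations, *Quant. Econ.* 8 (2017).
7. P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
8. S. Fries, Path prediction of aggregated α-stable moving averages using semi-norm representations, arXiv:1809.03631 (2018).
9. S. Fries, Conditional moments of noncausal alpha-stable processes and the prediction of bubble crash odds, *J. Bus. Econom. Statist.* 40 (2022).
10. S. Fries, J.-M. Zakoïan, Mixed causal-noncausal AR processes and the modelling of explosive bubbles, *Econometric Theory* 35 (2019).
11. E. Glasner, *Ergodic Theory via Joinings*, AMS, 2003.
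12. S. Kakutani, On equivalence of infinite product measures, *Ann. of Math.* 49 (1948).
13. C. Gouriéroux, J.-M. Zakoïan, Local explosion modelling by non-causal process, *J. R. Stat. Soc. B* 79 (2017).
14. A. M. Kagan, Yu. V. Linnik, C. R. Rao, *Characterization Problems in Mathematical Statistics*, Wiley, 1973.
15. M. Kanter, Lower bounds for nonlinear prediction error in moving average processes, *Ann. Probab.* 7 (1979).
16. N. Lev, A. Olevskii, Wiener's "closure of translates" problem and Piatetski-Shapiro's phenomenon, *Ann. of Math.* 174 (2011).
17. M. Rosenblatt, Prediction and non-Gaussian autoregressive stationary sequences, *Ann. Appl. Probab.* 5 (1995).
18. M. Rosenblatt, *Gaussian and Non-Gaussian Linear Time Series and Random Fields*, Springer, 2000.
19. G. Samorodnitsky, M. S. Taqqu, *Stable Non-Gaussian Random Processes*, Chapman & Hall, 1994.
20. C. E. Shannon, A mathematical theory of communication, *Bell System Tech. J.* 27 (1948).
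21. L. A. Shepp, Distinguishing a sequence of random variables from a translate of itself, *Ann. Math. Statist.* 36 (1965).
22. L. A. Shepp, D. Slepian, A. D. Wyner, On prediction of moving-average processes, *Bell System Tech. J.* 59 (1980).
23. V. M. Zolotarev, *One-Dimensional Stable Distributions*, AMS, 1986.
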